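\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\H{\mathcal H}
\def\X{\mathcal X}
\def\O{\mathcal O}
\def\wS{\widetilde\Sigma}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Irrational Baum--Bott residues in the expected codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a holomorphic foliation of codimension $2$ on a smooth
projective fourfold whose singular set has pure codimension $3$, and has a
connected component along which the Baum--Bott residue of $c_1^4$ is
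irrational. The rationality conjecture of Baum and Bott therefore fails even
for projective foliations whose singular set has the expected dimension. This
solves a problem of Corr\^ea and Seade. The foliation is derived from a linear
foliation on an abelian surface with a rational quotient.
\end{abstract}

\maketitle

\section*{Introduction}

The Chern polynomials of weight greater than $q$ of the normal bundle of a
regular holomorphic foliation of codimension $q$ vanish, by a theorem of Bott
\cite{Bo}. For a singular foliation, Baum and Bott \cite{BB} localized these
classes along the connected components of the singular set. The residues of
weight $q+1$ may be arbitrary complex numbers. Baum and Bott conjectured that
those of weight greater than $q+1$ are rational.

Corr\^ea and Seade \cite{CS} recently proved the conjecture for $q=1$ and
disproved it for $q\geq 2$. Their projective counterexample with $q=2$ is
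singular along three abelian surfaces in a fourfold. This is an excess
singular set, since the \emph{expected codimension}, that of a generic
singularity, is $q+1$. In the expected codimension, they showed that the
residues are rational if the degenerate singular points form a sufficiently
small set, and they found an irrational residue on a non-compact fourfold.
They left open whether an irrational residue can occur in the expected
codimension on a smooth projective variety \cite[Problem 9.5]{CS}.

We show in this article that it can. \emph{There is a foliation of
codimension $2$ on a smooth projective fourfold such that every irreducible
component of the singular set is a curve, and the residue of $c_1^4$ along
some connected component is irrational} (Theorem \ref{main}). Neither the
codimension nor the dimension can be lowered, in view of the case $q=1$.

The irrationality has the same origin as in \cite[Theorem B]{CS}. On an
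abelian surface, an irrational combination of two line bundles may have a
partial connection along a linear foliation. One then obtains a foliation on a
bundle of toric surfaces, which is singular along the sections fixed by the
torus. Our task is to remove these singular surfaces without connecting the
singularities that take their place. To this end we use an abelian surface
whose quotient by a group of order $3$ is birational to $\P^2$. The geometry
of this quotient goes back to Hirzebruch \cite{Hi}, and the foliations that it
induces on $\P^2$ are those of Lins Neto \cite{LN}. We build a threefold with
a $\C^*$-action whose quotients pass from $\P^2$ to the quotient of the abelian
surface and back, in the manner of a birational cobordism \cite{Wl}. At both
ends the surface collapses to a point, and in the middle the foliation is
regular. Our foliation lives on a bundle of weighted projective lines over this
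threefold. This bundle is an orbifold, and we pass to a smooth variety by the
method of Kresch and Vistoli \cite{KV}.

\smallskip

Section \ref{s1} recalls the definition of the residue. In Section \ref{s2} we
study the surface, its foliation and the partial connection (Proposition
\ref{weights}). The threefold is constructed in Section \ref{s3} (Propositions
\ref{charts} and \ref{models}). In Section \ref{s4} we define the foliation on
the orbifold, determine its singular set (Proposition \ref{sing}) and compute
a residue modulo $\Q$ (Proposition \ref{irr}). The main theorem is proved in
Section \ref{s5}.

\smallskip

All varieties are defined over $\C$. We write $\O(D)$ for
$\O(\lfloor D\rfloor)$ when $D$ is a $\Q$-divisor, and we regard its sections
as rational functions. The facts about orbifolds that we need are collected in
the Appendix.

\section{Residues and adapted connections}\label{s1}

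\subsection{The residue of $c_1^4$}\label{s1.1}
Let $\F$ be a foliation of codimension $2$ on a complex manifold or orbifold
of dimension $4$, that is, a saturated involutive subsheaf of rank $2$ of the
tangent sheaf. Let $L$ be the determinant of its normal sheaf. Then $\F$ is
defined by an $L$-valued holomorphic $2$-form, whose zero set has codimension
at least $2$ and is the singular set $\Sing\F$. A vector field $V$ tangent to
$\F$ acts on $L$ by the Lie derivative ${\mathcal L}_V$.

A smooth connection $\nabla$ on $L$ is \emph{basic} on an open subset of the
regular locus if it is of type $(1,0)$ and satisfies
$\nabla_V={\mathcal L}_V$ for every local vector field $V$ tangent to $\F$.
Such connections exist, and their Chern forms satisfy $c_1(\nabla)^3=0$.

Let $Z$ be a compact union of connected components of $\Sing\F$, and let $W$
be a neighbourhood of $Z$ with no other singular point. Choose a connection
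$\nabla$ on $L|_W$ that is basic outside a compact set. The number
\begin{equation}\label{res}
\Res_{c_1^4}(\F,Z)=\int_W c_1(\nabla)^4
\end{equation}
does not depend on the choices, and it is additive in $Z$. On a manifold it is
the Baum--Bott residue of $c_1^4$. See \cite{BB}, \cite{Su}, and
\cite[Section 5]{CS} for the reduction to the determinant. Since $4>2+1$, the
conjecture predicts that it is rational.

\subsection{Connections adapted to a vector field}
Let $\xi$ be a holomorphic vector field tangent to $\F$.

\begin{definition}
A connection on $L$ is \emph{adapted to} $\xi$ on an open set if, on this set,
it is of type $(1,0)$ and $\nabla_\xi={\mathcal L}_\xi$.
\end{definition}

Basic connections are adapted to $\xi$. Adapted connections can be glued by
partitions of unity.

\begin{lemma}\label{adapted}
If $\nabla$ is adapted to $\xi$, then $c_1(\nabla)^4=0$ wherever $\xi\neq0$.
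\end{lemma}

\noindent{\it Proof.}
Choose coordinates in which $\xi=\partial/\partial x_1$, and a holomorphic
frame of $L$ annihilated by ${\mathcal L}_\xi$. The connection form lies in
the ideal generated by $dx_2,dx_3,dx_4$. This ideal is stable under $d$, and
its fourth power is $0$. \qed

\section{A linear foliation and its rational models}\label{s2}

\subsection{Twelve elliptic curves}
Let $\rho=e^{2\pi i/3}$, $\Lambda={\mathbb Z}[\rho]$ and
$\Lambda'=(1-\rho)^{-1}\Lambda$. The group $G=\langle\rho\rangle$ acts by
scalars on $S=\C^2/\Lambda^2$, with nine fixed points. Consider the linear
forms
$$
\ell_1=x,\qquad \ell_2=y,\qquad \ell_3=x-y,\qquad \ell_4=x+\rho y .
$$
The determinant of any two of them is a unit of $\Lambda$. Let $C_a\subset S$
be the inverse image under $\ell_a$ of $\Lambda'/\Lambda$. It consists of
three disjoint $G$-invariant elliptic curves, each containing three fixed
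points. For $a\neq b$, the curves $C_a$ and $C_b$ meet transversally at the
nine fixed points and nowhere else. Thus $C_a^2=0$ and $C_a\cdot C_b=9$. With
$C=C_1+C_2+C_3+C_4$, we obtain
\begin{equation}\label{inter}
C^2=108,\qquad (C_1-C_2)^2=-18,\qquad C\cdot(C_1-C_2)=0 .
\end{equation}

Let $\widehat S$ be the blow-up of $S$ at the fixed points, with exceptional
divisor $E$. We set $\Sigma=S/G$ and $\wS=\widehat S/G$, and we denote the
natural maps by $p:\widehat S\to\wS$ and $\kappa:\wS\to\Sigma$. Let
$\Delta=\Delta_1+\dots+\Delta_9$ be the reduced image of $E$. Let $\Gamma_a$
be the reduced image of the strict transform of $C_a$, and let
$\Gamma=\sum\Gamma_a$. The following facts are classical \cite{Hi}, \cite{LN}.

\begin{proposition}\label{hesse}
The surface $\wS$ is smooth, and $\Gamma$ consists of twelve disjoint
$(-1)$-curves. Their contraction is a morphism $\beta:\wS\to\P^2$, which maps
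$\Delta$ onto a union $\Delta_0$ of nine lines. Moreover
$\beta^*\Delta_0=3\Gamma+\Delta$, and $p^*(\Gamma+\frac43\Delta)$ is the total
transform of $C$.
\end{proposition}

\noindent{\it Proof.}
The group $G$ fixes $E$ pointwise and acts freely elsewhere. Hence $\wS$ is
smooth, $p^*\Delta=3E$ and $\Delta_j^2=-3$. The strict transforms of the
twelve elliptic curves are disjoint and have self-intersection $-3$, so their
quotients are disjoint $(-1)$-curves. Each of these meets three of the
$\Delta_j$, and each $\Delta_j$ meets four of them.

The ramification formula gives $p^*K_{\wS}=-E$, so $-3K_{\wS}\equiv\Delta$.
The invariant cohomology of $S$ has dimension $0$ in degree $1$ and dimension
$4$ in degree $2$, so $b_1(\wS)=0$ and $b_2(\wS)=13$. The contracted surface
therefore has $b_2=1$ and an ample anticanonical class, and it is $\P^2$. The
image of $\Delta_j$ has self-intersection $-3+4=1$. The last two formulas
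follow from the incidences. \qed

\subsection{The foliation}
We set
$$
\mu=\frac1{\sqrt6},\qquad (n_1,n_2,n_3,n_4)=(1,-1,0,0),\qquad r_a=n_a-\mu .
$$
By the Cauchy--Binet formula, the determinant of the hermitian form
$\sum r_a|\ell_a|^2$ is $\sum_{a<b}r_ar_b=6\mu^2-1=0$. So there is a nonzero
vector $\nu\in\C^2$ such that
\begin{equation}\label{kernel}
\sum_a r_a\,\ell_a(\nu)\,\overline{\ell_a}=0 .
\end{equation}
No $\ell_a(\nu)$ vanishes. Otherwise the three numbers $|\ell_b(\nu)|$,
$b\neq a$, would be equal and nonzero, and \eqref{kernel} would give
$\sum_{b\neq a}r_b=0$, contrary to the irrationality of $\mu$.

We fix linear coordinates $(s,w)$ with $\nu=\partial_s$. We denote by $\H$ the
foliation of $S$ with direction $\nu$, as well as the foliations that it
induces on $\wS$ and on $\P^2$.

\begin{lemma}\label{H}
On $\wS$, each $\Delta_j$ is invariant and contains exactly one singular point
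$p_j$ of $\H$. There are no other singular points, and $\H$ is everywhere
transverse to $\Gamma$. Let $v$ generate $\H$ on $\P^2$ near a point of
$\beta(\Gamma)$. Then, along the corresponding component of $\Gamma$, we have
$v=e\,v'$, where $e$ is a local equation of $\Gamma$ and $v'$ is a local
generator of $\H$ on $\wS$.
\end{lemma}

\noindent{\it Proof.}
Center $(s,w)$ at a fixed point. The curve $\Delta_j$ is covered by the charts
$(X_1,X_2)=(s^3,w/s)$ and $(X_1',X_2')=(w^3,s/w)$, in which $\H$ is generated
by
\begin{equation}\label{gen}
s\,\partial_s=3X_1\partial_{X_1}-X_2\partial_{X_2}
\qquad\text{and}\qquad w\,\partial_s=\partial_{X_2'} .
\end{equation}
Since $\ell_a(\nu)\neq0$, the branches of $\Gamma$ that meet $\Delta_j$ are of
the form $X_2'=\text{const}$, and $\Gamma$ is also transverse to $\H$ away
from $\Delta$. This proves the first two assertions.

By transversality, the tangent bundle $T_\H$ has degree $-1$ on each component
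of $\Gamma$. If $v=e^mv'$, then $T_\H(-m\Gamma)$ is trivial on that component,
whence $m=1$. \qed

\subsection{A partial connection}
Let $\zeta$ be the Weierstrass zeta function of the lattice $\Lambda'$. Since
$\zeta(\rho u)=\bar\rho\,\zeta(u)$, there is a constant $c$ such that
$\zeta(u+\gamma)=\zeta(u)+c\bar\gamma$ for $\gamma\in\Lambda'$. The
meromorphic form $\sum r_a\zeta(\ell_a)\,d\ell_a$ on $\C^2$ is $G$-invariant.
By \eqref{kernel}, its value on $\nu$ is periodic. Its restriction to the
leaves is therefore a rational section $\theta$ of $T_\H^*$, on $S$ and also
on $\wS$ and $\P^2$.

For a real divisor $D=\sum d_iD_i$ with local equations $f_i$, and a vector
field $v$, we write
$$
\langle D,v\rangle=\sum_i d_i\,v(f_i)/f_i .
$$
A change of equations adds a holomorphic function that vanishes at the zeros
of $v$. By construction, $\theta(\nu)-\langle\sum r_aC_a,\nu\rangle$ is
holomorphic on $S$. On $\wS$ we set
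$$
R=\sum_a r_a\Gamma_a-\frac{4\mu}3\,\Delta ,
$$
so that $p^*R$ is the total transform of $\sum r_aC_a$.

\begin{proposition}\label{weights}
{\rm (}i{\rm )} Let $D$ be a real divisor on $\wS$ such that
$R+D=\delta\Delta$, with $\delta\neq0$. For each local generator $v$ of $\H$,
the function $\theta(v)+\langle D,v\rangle$ is holomorphic and does not vanish
at the zeros of $v$.

{\rm (}ii{\rm )} The same is true on $\P^2$ for a real divisor $D$ such that
$R+\beta^*D=\sum c_a\Gamma_a+\delta\Delta$, with $\delta$ and all the $c_a$
nonzero.
\end{proposition}

\noindent{\it Proof.}
The generators \eqref{gen} lift to holomorphic vector fields on $\widehat S$,
and they are holomorphic multiples of $\nu$. At the point over $p_j$, both the
lifted field and the multiplier $s$ vanish. Hence, for a local generator $v$
on $\wS$, the function $\theta(v)-\langle R,v\rangle$ is holomorphic and
vanishes at $p_j$. The function $\langle\Delta,v\rangle$ is holomorphic
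because $\Delta$ is invariant, and it is nonzero at $p_j$ by \eqref{gen}. This
proves (i), and it proves (ii) away from $\beta(\Gamma)$.

Near a point of $\beta(\Gamma_a)$, write $v=ev'$ as in Lemma \ref{H}. The
pull-back of $\theta(v)+\langle D,v\rangle$ to $\wS$ is $c_av'(e)+eh$, with
$h$ holomorphic. It is holomorphic near the exceptional curve, and it is
nonzero on this curve by transversality. \qed

\section{A threefold with finitely many fixed points}\label{s3}

\subsection{A graded ring}
Let $(u_0,\dots,u_5)=(0,1,10,19,37,51)$. We define a continuous, piecewise
linear function $\Psi$ on $[0,51]$, with values in the $\Q$-divisors of $\wS$.
It satisfies $\Psi(0)=0$ and has slope $A_k$ on $[u_{k-1},u_k]$, according to
the following table, whose last line defines surfaces $\Sigma_k$:
$$
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
A_k&6\Gamma+2\Delta&\Gamma+2\Delta&\Gamma+\frac43\Delta&\Gamma-\Delta&-3\Gamma-\Delta\\[2pt]
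\Psi(u_k)&6\Gamma+2\Delta&15\Gamma+20\Delta&24\Gamma+32\Delta&42\Gamma+14\Delta&0\\[2pt]
\Sigma_k&\P^2&\wS&\Sigma&\wS&\P^2
\end{array}
$$
The slopes decrease, so $\Psi$ is concave. By Proposition \ref{hesse},
$\Psi(u_1)$ and $\Psi(u_4)$ are pull-backs of ample divisors on $\P^2$, while
$\Psi(u_2)$ and $\Psi(u_3)$ are pull-backs of ample divisors on $\Sigma$. No
curve is contracted by both $\beta$ and $\kappa$. Hence, for $u_{k-1}<u<u_k$,
the divisor $\Psi(u)$ is the pull-back of an ample $\Q$-divisor on $\Sigma_k$.
The slope $A_k$ is also a pull-back from $\Sigma_k$, and we use the same
letter for the divisor on $\Sigma_k$.

Let $t$ be a variable. We set $B_{0,0}=\C$ and
$$
B=\bigoplus_{m,n}B_{m,n},\qquad
B_{m,n}=H^0\big(\wS,\O(m\Psi(n/m))\big)\,t^n\quad(m>0,\ 0\leq n\leq 51m).
$$
The section ring of a concave, piecewise linear function on a rational
polyhedral cone, whose values are semiample $\Q$-divisors and are big in the
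interior, is a finitely generated normal domain \cite[Theorem 3.1]{AH}. So
$Y=\Proj B$, for the grading by $m$, is a normal projective threefold. Its
function field is $\C(\wS)(t)$, and $\C^*$ acts on it by scaling $t$.

We call $n/m$ the \emph{level} of an element of $B_{m,n}$, $m>0$. Let
$U_k\subset Y$ be the open set where some element of level $u_k$ does not
vanish, and let $Y_k=U_{k-1}\cap U_k$.

\begin{proposition}\label{charts}
{\rm (}i{\rm )} The sets $U_0,\dots,U_5$ cover $Y$, and
$U_i\cap U_j\subset U_k$ for $i\leq k\leq j$. A point that lies in no $Y_k$ is
fixed by $\C^*$.

{\rm (}ii{\rm )} For $1\leq k\leq5$,
$$
Y_k=\Spec_{\Sigma_k}\bigoplus_{n\in{\mathbb Z}}\O(nA_k)\,t^n .
$$
The set $U_k$ is the relative spectrum of the direct image of
$$
\bigoplus_{n<0}\O(nA_k)\,t^n\ \oplus\ \O\ \oplus\ \bigoplus_{n>0}\O(nA_{k+1})\,t^n
$$
over $\P^2$ if $k=1,4$, over $\Sigma$ if $k=2,3$, and over a point if $k=0,5$.
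The first sum is omitted for $k=0$, and the last for $k=5$.
\end{proposition}

\noindent{\it Proof.}
Let $b$ be an element whose level is strictly between $u_{k-1}$ and $u_k$.
After taking a power, we may regard $b$ as a section of
$a\Psi(u_{k-1})+a'\Psi(u_k)$, where both summands are free of base points.
Products of sections of the two summands then have no common zero on $\wS$, so
$b$ is integral over the ring that they generate. If $b$ does not vanish at
$y$, neither does one of these products, and $y\in Y_k$. Hence the $U_k$ cover
$Y$.

Suitable monomials in two elements of levels $u_i$ and $u_j$ have any
prescribed rational level in between. This gives the inclusions. It also shows
that $Y_k$ is the set where some element of level in $(u_{k-1},u_k)$ does not
vanish. At a point that lies in no $Y_k$, all the nonvanishing bihomogeneous
elements have the same level, so the point is fixed.

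Let $b$ have level $u$, and let $\wS_b$ be the open set where $b$, viewed as a
section, does not vanish. For fixed $n$ and large $m$,
$$
m\Psi(u+n/m)=m\Psi(u)+nA ,
$$
where $A$ is the slope of $\Psi$ on the right of $u$ if $n\geq0$, and on the
left if $n\leq0$. The part of degree $0$ of $B[1/b]$ is therefore
$\bigoplus_nH^0(\wS_b,\O(nA))\,t^n$. For a given $u$, the sets $\wS_b$ are the
inverse images of affine open sets that cover the variety on which $\Psi(u)$
is ample. This proves (ii). \qed

\medskip

For $k\neq3$, $Y_k$ is thus a principal $\C^*$-bundle over the smooth surface
$\Sigma_k$. The set $Y_3$ is the quotient by $G$ of a principal $\C^*$-bundle
over $S$. In each case a fibre coordinate is $\tau=t/f_A$, where $f_A$ is a
local equation of $A_k$, or of $C$ if $k=3$. By (i), the complement of $Y_3$
is the disjoint union of the two closed sets
$$
Y_-=Y\setminus(U_3\cup U_4\cup U_5),\qquad
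Y_+=Y\setminus(U_0\cup U_1\cup U_2).
$$

\subsection{Local models}

\begin{proposition}\label{models}
The threefold $Y$ has quotient singularities and finitely many fixed points.
Each fixed point is in the closure of a fibre of $Y_k\to\Sigma_k$ over a
singular point of $\H$, for some $k\neq3$.
\end{proposition}

\noindent{\it Proof.}
Since $A_1=2\Delta_0$ and $A_5=-\Delta_0$ on $\P^2$, the sets $U_0$ and $U_5$
are the quotients of $\C^3$ by the scalar groups of orders $18$ and $9$. In
each, the vertex is the only fixed point, and it lies in the closure of every
orbit.

For the other charts, we observe that
$$
A_1-A_2=5\Gamma,\qquad A_4-A_5=4\Gamma,\qquad
p^*(A_2-A_3)=2E,\qquad p^*(A_3-A_4)=7E .
$$
So $U_1$ and $U_4$ are principal $\C^*$-bundles over $\P^2$ away from the
twelve points $\beta(\Gamma)$. Likewise $U_2$ and $U_3$ are quotients by $G$
of spaces over $S$ that are principal $\C^*$-bundles away from the nine fixed
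points. Near one of these special points, with ideal
$\mathfrak m=(x_1,x_2)$, the algebra is
$$
\bigoplus_{n\in{\mathbb Z}}\mathfrak m^{en}\tau^n,\qquad e\in\{5,4,2,7\},
$$
after inverting $\tau$ if necessary. Here $\mathfrak m^j=\O$ for $j\leq0$. If
we set $\tau=\tau_1^e$, this is the algebra of invariants of a cyclic group of
order $e$ in $\bigoplus\mathfrak m^n\tau_1^n$. The spectrum of the latter is
smooth, with coordinates $x_1\tau_1$, $x_2\tau_1$, $\tau_1^{-1}$. Its only
fixed point is the origin, which lies in the closure of every orbit over the
special point.

Among these orbits are the fibres of $Y_1$ and $Y_5$ over the points of
$\beta(\Gamma)$, and the fibres of $Y_2$ and $Y_4$ over the points $p_j$. All
these points are singular for $\H$, by Lemma \ref{H}. \qed

\medskip

We give $Y$ its orbifold structure without reflections. Over $Y_3$ this is the
structure defined by the action of $G$, since the fixed points of $G$ in $S$
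are isolated.

\section{A foliation on an orbifold}\label{s4}

\subsection{Definition and singular set}
Let $M$ be the Weil divisor on $Y$ that is the closure of the inverse image of
$\Gamma_1-\Gamma_2$ in $Y_2$. The divisors $A_2,A_3,A_4$ agree outside
$\Delta$. So, for $k=2,3,4$, the restriction of $M$ to $Y_k$ is the inverse
image of $M_k=\Gamma_1-\Gamma_2$, which corresponds to $C_1-C_2$ on $S$. For
$k=1,5$ the restriction is $M_k=0$, because a divisor in $Y_k$ cannot map to a
point of $\P^2$.

Let $z$ be a new variable. We denote by $\pi:\X\to Y$ the bundle of weighted
projective lines $\P(2,1)$ associated with $\O(M)$. Over an orbifold chart of
$Y$ on which $M$ has the equation $f_M$, the fibre coordinate is $\eta=z/f_M$,
and the orbifold coordinate at infinity is $\eta^{-1/2}$. Then $\X$ is a
compact orbifold of dimension $4$ whose underlying space is projective. Since
$M$ is $\C^*$-invariant, $t\partial_t$ and $z\partial_z$ are holomorphic
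vector fields on $\X$.

Let $\F$ be the foliation of $\X$ generated, at the generic point, by
\begin{equation}\label{F}
\xi=t\partial_t+\mu\,z\partial_z\qquad\text{and}\qquad
v+\theta(v)\,z\partial_z .
\end{equation}
Here $v$ is a nonzero rational vector field on $\wS$ tangent to $\H$, extended
so as to annihilate $t$ and $z$. The two fields commute with each other, and
with $t\partial_t$ and $z\partial_z$.

\begin{proposition}\label{sing}
The set $\Sing\F$ has pure dimension $1$ and does not meet $\pi^{-1}(Y_3)$. It
is a finite union of points and of smooth locally closed curves, and the
tangent lines of these curves are spanned by $\xi$.
\end{proposition}

\noindent{\it Proof.}
Over $Y_k$, we use coordinates on $\Sigma_k$ (on $S$ if $k=3$) together with
$\tau$ and $\eta$. Let $v$ be a local generator of $\H$. If we add
$\langle A_k,v\rangle\xi$ to the second field in \eqref{F}, the generators
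become
\begin{equation}\label{local}
\xi=\tau\partial_\tau+\mu\,\eta\partial_\eta,\qquad
V=v+g\,\eta\partial_\eta,\qquad g=\theta(v)+\langle\mu A_k-M_k,v\rangle .
\end{equation}
The divisor $R+\mu A_k-M_k$ on $\wS$ takes the following values:
$$
\begin{array}{ll}
k=1:\ \sum(n_a+5\mu)\Gamma_a+\frac{2\mu}3\Delta,\qquad&
k=2:\ \frac{2\mu}3\Delta,\\[4pt]
k=5:\ \sum(n_a-4\mu)\Gamma_a-\frac{7\mu}3\Delta,&
k=4:\ -\frac{7\mu}3\Delta,
\end{array}
$$
and it is $0$ for $k=3$. Thus, for $k=3$, $g$ is holomorphic on $S$ and $v$
has no zeros, so $\F$ is regular. For $k\neq3$, Proposition \ref{weights}
shows that $g$ is holomorphic and nonzero at the zeros of $v$. Then
$\xi\wedge V$ vanishes exactly where $v=0$ and $\eta\in\{0,\infty\}$. This
locus consists of finitely many curves, along which $\xi=\tau\partial_\tau$.
Since it has codimension $3$, the fields $\xi$ and $V$ generate $\F$, and the
locus is the singular set of $\F$ over $Y_k$.

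It remains to consider the fibres of $\pi$ over the finitely many fixed points
of $Y$. The two poles of such a fibre lie in the closure of the curves just
found, by Proposition \ref{models}. The rest of the fibre is an orbit of
$z\partial_z$, so it is either contained in $\Sing\F$ or disjoint from it. On
this orbit, $\xi=(\mu+r)\eta\partial_\eta$ with $r$ rational, so $\xi$ does
not vanish. \qed

\subsection{The residue}
By Proposition \ref{sing}, the compact set
$$
Z_-=\Sing\F\cap\pi^{-1}(Y_-)
$$
is a union of connected components of $\Sing\F$.

\begin{proposition}\label{irr}
We have $\Res_{c_1^4}(\F,Z_-)\equiv\pm\frac{45}{4}\mu \pmod\Q$.
\end{proposition}

\noindent{\it Proof.}
We compactify $\pi^{-1}(Y\setminus Y_+)$ in a second way, in which the
remaining part of a Chern number can be computed.

Let $Y'$ be the projective threefold defined by the restriction of $\Psi$ to
$[0,u_3]$. The proof of Proposition \ref{charts} shows that
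$Y'=U_0\cup U_1\cup U_2\cup U_3'$, where
$$
U_3'=\Spec_\Sigma\bigoplus_{n\leq0}\O(nA_3)\,t^n .
$$
Thus $U_3'$ is the quotient by $G$ of a line bundle over $S$ with fibre
coordinate $\sigma=\tau^{-1}$, and $Y'$ is the union of $Y\setminus Y_+$ and
the divisor $\sigma=0$. The construction of $\X$, $\F$, $\xi$ and $L$ extends
over $Y'$. It gives a compact orbifold $\X'$ with projective underlying space,
and we keep the notations $\xi$ and $L$.

The part of $\X'$ over $U_3'$ is the quotient by $G$ of a bundle
${\mathcal C}\to S$ with fibre $\C\times\P(2,1)$. On ${\mathcal C}$ we have
$\xi=-\sigma\partial_\sigma+\mu\eta\partial_\eta$. By \eqref{local} with
$v=\nu$, the foliation is defined by
$$
\Omega=dw\wedge\Big(\frac{dz}z-\mu\frac{dt}t-\theta(\nu)\,ds\Big)
=dw\wedge\Big(\frac{d\eta}\eta+\mu\frac{d\sigma}\sigma-g\,ds\Big).
$$
This form is invariant under $\xi$, and $G$ multiplies it by a character. Its
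inverse $\Omega^{-1}$ is a holomorphic section of $L$, whose zero divisor is
the sum of the three divisors $\sigma=0$, $\eta=0$ and $\eta^{-1/2}=0$.

Choose $G$-invariant hermitian metrics on the two line bundles over $S$ of
which $\sigma$ and $\eta$ are the fibre coordinates. Denote the norms by
$|\sigma|$ and $|\eta|$, and set
$$
\alpha_1=\frac1{2\pi i}\,\partial\log|\sigma|^2,\qquad
\alpha_2=\frac1{2\pi i}\,\partial\log|\eta|^2 .
$$
Then $d\alpha_1$ and $d\alpha_2$ are pull-backs of closed forms on $S$, of
classes $\pm C$ and $\pm(C_1-C_2)$.

Let $f_2$ be a smooth monotone function of $|\eta|$, equal to $1$ near $0$ and
to $-\frac12$ near $\infty$. Let $\chi$ be a smooth monotone function of
$|\sigma|$, equal to $1$ near $0$ and to $0$ for $|\sigma|\geq\varepsilon$. We
set
$$
f_1=\chi+(1-\chi)\mu f_2,\qquad \vartheta=f_1\alpha_1+f_2\alpha_2,\qquad
\nabla^0\Omega^{-1}=2\pi i\,\vartheta\otimes\Omega^{-1} .
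$$
The form $2\pi i\,\vartheta$ has residue $1$ along each of the three divisors,
in orbifold coordinates. Hence $\nabla^0$ is a smooth $G$-invariant connection
on $L$, of type $(1,0)$, and $c_1(\nabla^0)=-d\vartheta$. For
$|\sigma|\geq\varepsilon$ we have $f_1=\mu f_2$, so $\vartheta(\xi)=0$ and
$\nabla^0$ is adapted to $\xi$.

Let $\nabla$ be a connection over $Y\setminus Y_+$ that is basic outside a
compact neighbourhood $K$ of $Z_-$. For small $\varepsilon$, the sets
$K\cup\pi^{-1}(Y_-)$ and $\{|\sigma|\leq\varepsilon\}$ are disjoint. We glue
$\nabla$, near the first set, to $\nabla^0$, near the second. Outside these
two sets, both connections are adapted to $\xi$, and $\xi$ does not vanish. By
Lemma \ref{adapted} and \eqref{res},
\begin{equation}\label{sum}
\int_{\X'}c_1(L)^4=\Res_{c_1^4}(\F,Z_-)+J,\qquad
J=\frac13\int_{\mathcal C}(d\vartheta)^4 .
\end{equation}
The left-hand side is rational.

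For reasons of degree,
$$
(d\vartheta)^4=12\,df_1\wedge\alpha_1\wedge df_2\wedge\alpha_2\wedge
(f_1\,d\alpha_1+f_2\,d\alpha_2)^2 .
$$
We integrate first along the fibres of ${\mathcal C}\to S$. The two angular
integrals are equal to $1$. The pair $(f_1,f_2)$ maps the space of the norms
$(|\sigma|,|\eta|)$, with degree $\pm1$, onto the trapezoid
$$
-\tfrac12\leq f_2\leq1,\qquad \mu f_2\leq f_1\leq1 .
$$
Using \eqref{inter} and $\mu^2=\frac16$, we find
$$
\begin{aligned}
\pm J&=4\int_{-1/2}^{1}\int_{\mu f_2}^{1}(108f_1^2-18f_2^2)\,df_1\,df_2\\
&=4\int_{-1/2}^1(36-18f_2^2+12\mu f_2^3)\,df_2=189+\frac{45}4\mu .
\end{aligned}
$$
The result follows from \eqref{sum}. \qed

\medskip

\noindent{\it Remark.}
The weights $(2,1)$ are essential. With ordinary projective lines as fibres,
$f_2$ would range over $[-1,1]$, and the irrational term would cancel.

\section{From the orbifold to a smooth variety}\label{s5}

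\subsection{General covers}
The following lemma is the construction of \cite{KV}, to which we add two
transversality statements.

\begin{lemma}\label{cover}
There are a smooth connected projective fourfold $X$ and a surjective,
generically finite map of orbifolds $\varphi:X\to\X$ with the following
properties.

{\rm (}i{\rm )} The map $\varphi$ is transverse to each of the points and
curves of Proposition \ref{sing}.

{\rm (}ii{\rm )} The set $\Theta$ of the points of
$\varphi^{-1}(\X\setminus\Sing\F)$ at which $\varphi$ is not transverse to
$\F$ is empty or has pure dimension $1$.
\end{lemma}

\noindent{\it Proof.}
Let $P\to\X$ be the bundle of lines in $(T_\X\oplus\O)^{\oplus5}$. A
nontrivial element of an isotropy group of $\X$ does not act on
$T_\X\oplus\O$ as a scalar. So the points of $P$ with nontrivial isotropy form
a closed set of codimension at least $5$. Its complement $P^\circ$ is a smooth
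quasi-projective variety.

Embed the underlying space of $P$ in a projective space, and let $X$ be its
intersection with a general linear subspace $\Pi$ of codimension $\dim P-4$.
Then $X\subset P^\circ$. By Bertini's theorem, $X$ is smooth and connected,
and it is transverse to the inverse images of the points and curves in (i).
It meets a general fibre of $P\to\X$ in a nonempty finite set. So the
projection $\varphi:X\to\X$ is surjective and generically finite, and it
satisfies (i).

Fix a point $x\in P^\circ$ over a regular point of $\F$. As $\Pi$ ranges over
the subspaces through $x$ that are transverse to $P^\circ$ at $x$, the map
$\Pi\mapsto T_x(\Pi\cap P^\circ)$ is a submersion to the Grassmannian of
$4$-planes in $T_xP^\circ$. The $4$-planes that do not map onto the
$2$-dimensional normal space of $\F$ form a subset of codimension $3$.
Counting the dimension of the incidence variety, we get $\dim\Theta\leq1$ for
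general $\Pi$. Finally, $\Theta$ is the degeneracy locus of a map from a
bundle of rank $4$ to a bundle of rank $2$, so each of its components has
codimension at most $3$. \qed

\subsection{The main theorem}

\begin{theorem}\label{main}
There are a smooth connected projective fourfold $X$ and a holomorphic
foliation $\F'$ of codimension $2$ on $X$ such that
\begin{itemize}
\item $\Sing\F'$ has pure codimension $3$, and
\item $\Res_{c_1^4}(\F',Z)$ is irrational for some connected component $Z$ of
$\Sing\F'$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.}
Let $\varphi:X\to\X$ be as in Lemma \ref{cover}, let $d>0$ be its degree, and
let $\F'$ be the pull-back of $\F$. The pull-back of the $L$-valued $2$-form
that defines $\F$ vanishes exactly on $\varphi^{-1}(\Sing\F)\cup\Theta$. This
set has dimension $1$. It is therefore the singular set of $\F'$, and the
determinant of the normal sheaf of $\F'$ is $\varphi^*L$. By Proposition
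\ref{sing} and Lemma \ref{cover}, the singular set has pure dimension $1$.

We claim that $\Theta$ does not meet a neighbourhood of
$\varphi^{-1}(\Sing\F)$. By Proposition \ref{sing} and Lemma \ref{cover}(i),
the image of $d\varphi$ and the vector $\xi$ together span the tangent space
of $\X$ at each point of $\varphi^{-1}(\Sing\F)$. This condition is open.
Since $\xi$ is tangent to $\F$, it implies that $\varphi$ is transverse to
$\F$ wherever $\F$ is regular, which proves the claim.

It follows that $\varphi^{-1}(Z_-)$ is a union of connected components of
$\Sing\F'$. Because $\varphi$ is proper, $Z_-$ has a neighbourhood $W$,containing no other singular point of $\F$, such that $\varphi^{-1}(W)$ does
not meet $\Theta$. Let $\nabla$ be a connection on $L|_W$ that is basic
outside a compact set. Then $\varphi^*\nabla$ is basic for $\F'$ outside a
compact subset of $\varphi^{-1}(W)$. By \eqref{res} and Proposition \ref{irr},
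$$
\Res_{c_1^4}\big(\F',\varphi^{-1}(Z_-)\big)=d\,\Res_{c_1^4}(\F,Z_-)
\equiv\pm\frac{45\,d}{4\sqrt6}\pmod\Q .
$$
This number is irrational, and it is the sum of the residues along the
finitely many connected components of $\varphi^{-1}(Z_-)$. At least one of
these residues is irrational. \qed

\begin{corollary}
For every $n\geq4$, there is a foliation of codimension $2$ on a smooth
projective variety of dimension $n$ whose singular set has pure codimension
$3$ and which has a non-rational Baum--Bott residue of weight $4$.
\end{corollary}

\noindent{\it Proof.}
Pull $\F'$ back to $X\times\P^{n-4}$. The residue of $c_1^4$ along
$Z\times\P^{n-4}$ is $\Res_{c_1^4}(\F',Z)$ times the nonzero integral homology
class of $\{\text{point}\}\times\P^{n-4}$. \qed

\subsection{Conclusion}
Projectivity and the expected dimension of the singular set, taken together,
do not restore the rationality conjecture. In view of \cite[Theorem A]{CS},
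codimension $2$ and weight $4$ form the first case in which it could fail. Our
construction is specific to codimension $2$, and we do not obtain examples
with a singular set of the expected dimension in codimension $q\geq3$.

\section*{Appendix. Orbifolds}

Our orbifolds are complex and effective. They are locally quotients of
manifolds by faithful actions of finite groups, and the ones that we use are
algebraic. Bundles, forms, foliations and connections are defined
equivariantly in the charts, and the integral over a chart is divided by the
order of its group. The discussion in Section \ref{s1} applies to them without
change.

A quotient singularity is, in a unique way, the quotient of a smooth germ by a
finite group without reflections \cite{Pr}. Automorphisms of the singularity
lift to this germ, so a finite quotient of a quotient singularity is again a
quotient singularity. A variety with quotient singularities thus has a
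canonical orbifold structure. For this structure, Weil divisors define line
bundles, and vector fields on the smooth locus extend to the charts by
Hartogs' theorem.

On a compact orbifold, some tensor power of any line bundle descends to the
underlying space. This has two consequences when that space is projective.
First, $\int c_1(L)^n$ is rational for every line bundle $L$, where $n$ is the
dimension. Second, the underlying space of a projective bundle, or of a bundle
of weighted projective spaces, is again projective, since a power of the
tautological bundle descends to a relatively ample line bundle.

\end{document}
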